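\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,parskip}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{remark}[prop]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title{Complete asymptotics of the front speed in\\ advection-reaction-diffusion equations with cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Popovi\'c, Ptashnyk and Sattar determined, to leading order, the shift in the front speed that a Heaviside cut-off causes in the Burgers-FKPP equation. We determine that shift to all orders, for general monostable kinetics, general advection terms, and a wide class of measurable cut-offs. If the nonlinearities are analytic at the unstable state, the shift is the sum of a \emph{convergent} series in the pulled regime, in the pushed regime, and at the boundary between them. Under a H\"older condition alone, the logarithmic series remain valid as asymptotic expansions, but we show that they can diverge even for smooth nonlinearities. Finally, we derive a formula that holds uniformly across the pulled-to-pushed transition, and thereby prove that a crossover function found by Derrida in a solvable model is universal.
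\end{abstract}

\section{Introduction}

A reaction-diffusion equation that arises as the limit of a system of $N$ particles is not reliable at densities below $1/N$. Brunet and Derrida \cite{BD} proposed to switch off the reaction below a threshold $\eps$, and predicted that the speed of a Fisher-Kolmogorov-Petrowskii-Piscounov (FKPP) front then drops from $2$ to approximately $2-\pi^2/L^2$. Throughout this article,
\[
L=|\ln\eps|.
\]
Dumortier, Popovi\'c and Kaper \cite{DPK} proved this prediction, with an error of order $L^{-3}$, by geometric desingularisation (``blow-up''). Variational bounds, and an exact equation for the speed when the kinetics is piecewise linear, are given in \cite{BDL}. Tisbury, Needham and Tzella \cite{TNT} obtained the next correction by formal matched asymptotics. For pushed fronts, the shift is a fractional power of $\eps$; its leading order was studied in \cite{KNS,P1,DK,BDe}.

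Advection was included by Popovi\'c, Ptashnyk and Sattar \cite{PPS}, who considered the Burgers-FKPP equation with a Heaviside cut-off,
\begin{equation}\label{burgers}
u_t+kuu_xH(u-\eps)=u_{xx}+u(1-u)H(u-\eps).
\end{equation}
Without the cut-off, the minimal front speed is $c_*=2$ for $k\le2$ and $c_*=\frac k2+\frac2k$ for $k>2$ \cite{MO}.

\begin{thm}[{\cite[Theorem~2]{PPS}}]\label{thm:PPS}
For $k>0$ and small $\eps>0$, Equation~\eqref{burgers} has a unique front. Its speed is $c_*-\Delta c$, where, to leading order,
\[
\Delta c=\begin{cases}
\pi^2/L^2&\text{if }k<2,\\
\pi^2/(4L^2)&\text{if }k=2,\\
\dfrac{2}{k^{1+8/k^2}}\dfrac{(k^2-4)^{4/k^2}}{\Gamma(1+4/k^2)\Gamma(1-4/k^2)}\,\eps^{1-4/k^2}&\text{if }k>2.
\end{cases}
\]
\end{thm}

Several problems are left open in \cite[Section~4]{PPS}: the higher-order terms in each of the three cases, the coefficient in the pushed regime for other cut-offs, and the extension to the advection term $ku^nu_x$. Moreover, Theorem~\ref{thm:PPS} is not uniform near $k=2$. Derrida \cite{Der} computed the corresponding crossover in a solvable free boundary model, and asked whether it also describes nonlinear equations such as Burgers-FKPP.

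We resolve these problems for the general equation
\begin{equation}\label{pde}
u_t+g(u)\chi(u/\eps)\,u_x=u_{xx}+f(u)\psi(u/\eps),
\end{equation}
under the following assumptions.
\begin{itemize}
\item[(A1)] $f\in C^1([0,1])$ is positive on $(0,1)$, with $f(0)=f(1)=0$ and $f'(1)<0$, and $g\in C([0,1])\cap C^1((0,1])$. With $h(u)=f(u)/u$, we have $|h(u)-1|+|g(u)|\le Cu^\beta$ for some $\beta\in(0,1]$.
\item[(A2)] $\psi,\chi:(0,\infty)\to[0,1]$ are Borel functions that equal $1$ on $(1,\infty)$, and $\limsup_{w\to0^+}\frac1w\int_0^w\psi<1$.
\end{itemize}
A \emph{front} is a solution $u=U(\xi)$, $\xi=x-ct$, with $U(-\infty)=1$, $U(\infty)=0$, and $U'$ negative and locally absolutely continuous. It is classical that, without a cut-off, fronts exist precisely for $c\ge c_*$, for some $c_*\ge2$ \cite{MM,GK}. Let $U_*$ be the front with speed $c_*$, and define $P_*$ by $U_*'=-P_*(U_*)$. We write
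\[
c_*=\lambda+\lambda^{-1}\quad\text{with }\lambda\ge1,\qquad \nu=\lambda^{-2},\qquad\gamma=1-\nu .
\]
Exactly one of three regimes occurs (see Lemma~\ref{lem:tail}); the name of the second is taken from \cite{AHR}.
\begin{itemize}
\item \emph{Pulled:} $c_*=2$ and $U_*(\xi)=(A\xi+B+o(1))e^{-\xi}$ as $\xi\to\infty$, with $A>0$.
\item \emph{Pushmi-pullyu:} the same holds with $A=0$ and $B>0$.
\item \emph{Pushed:} $c_*>2$.
\end{itemize}

The cut-off enters the first terms of our expansions through a single number $m=y_0(1)$. Here, $y_0$ is the unique bounded solution with $y_0\ge1$ of
\begin{equation}\label{y0}
y_0(w)=c_*-\frac1w\int_0^w\frac{\psi(r)}{y_0(r)}\,dr,\qquad 0<w\le1.
\end{equation}
We will see that $\lambda<m\le c_*$. For the Heaviside cut-off, $m=c_*$. Outside the pulled regime, we also set
\[
\rho(u)=\exp\Big[-\int_0^u\Big(\frac{f(r)}{P_*(r)^2}-\frac\nu r\Big)dr\Big],
\]
and we define
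\[
I=\int_0^1\frac{\rho(u)-1}{u}\,du\quad\text{(pushmi-pullyu)},\qquad M=\int_0^1u^{-\nu}\rho(u)\,du\quad\text{(pushed)}.
\]

Our first result requires no further regularity.

\begin{thm}\label{thm:asym}
Assume (A1) and (A2), and let $\eps>0$ be small. Then \eqref{pde} has a minimal front speed $c(\eps)=c_*-\Delta c$, and the front with that speed is unique up to translation. If $\psi$ vanishes near $0$, there is no front with any other speed. With $\ell_\psi=\frac1{m-1}-\ln(m-1)$, the following holds as $\eps\to0^+$.
\begin{itemize}
\item[(i)] In the pulled regime, $\Delta c$ has an asymptotic expansion to all orders in powers of $1/L$, and
\begin{equation}\label{exp1}
\Delta c=\frac{\pi^2}{(L+\ell)^2}-\frac{3\pi^4}{4L^4}+\OO(L^{-5}),\qquad \ell=\frac BA+\ln A+\ell_\psi .
\end{equation}
\item[(ii)] In the pushmi-pullyu regime, $\Delta c$ has an asymptotic expansion to all orders in powers of $1/L$ and $(\ln L)/L$, and
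\begin{equation}\label{exp2}
\Delta c=\frac{\pi^2}{4\big(L-\ln L+\ell+\ln\frac\pi2\big)^2}+\OO\Big(\frac{\ln L}{L^4}\Big),\qquad \ell=I+\frac12+\ell_\psi .
\end{equation}
\item[(iii)] In the pushed regime,
\begin{equation}\label{exp3}
\Delta c=\alpha\eps^\gamma[1+o(1)],\qquad \alpha=\frac{m-\lambda}{M}\Big(\frac{\lambda^2-1}{\lambda m-1}\Big)^{\nu}.
\end{equation}
\end{itemize}
\end{thm}

Our main result gives an exact representation of $\Delta c$ for analytic nonlinearities. The cut-off functions may still be merely measurable.

\begin{thm}\label{thm:conv}
Assume in addition that $f$ and $g$ are real-analytic at $u=0$. Then there is a function $\Phi$, real-analytic near the origin and with $\Phi(0)=1$, such that for all small $\eps>0$,
\begin{equation}\label{conv}
\Delta c=\begin{cases}
\dfrac{\pi^2}{L^2}\,\Phi\Big(\dfrac1L,\eps\Big)&\text{in the pulled regime},\\[3mm]
\dfrac{\pi^2}{4L^2}\,\Phi\Big(\dfrac1L,\dfrac{\ln L}{L},\eps\Big)&\text{in the pushmi-pullyu regime},\\[3mm]
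\alpha\eps^\gamma\,\Phi\big(\eps^\gamma,\eps^\gamma L,\eps\big)&\text{in the pushed regime}.
\end{cases}
\end{equation}
In the pushed regime, including the resonant cases $\lambda^2\in\mathbb N$,
\begin{equation}\label{exp4}
\Delta c=\alpha\eps^\gamma+\frac{2\alpha^2}{\lambda(\lambda^2-1)}\,\eps^{2\gamma}L+\OO(\eps^{2\gamma}).
\end{equation}
\end{thm}

Analyticity cannot be weakened to smoothness here.

\begin{prop}\label{prop:div}
There are $f,g\in C^\infty([0,1])$ satisfying (A1) for which the front is pulled and, with the Heaviside cut-off, the series in Theorem~\ref{thm:asym}(i) has radius of convergence zero.
\end{prop}

To describe the transition between the regimes, let $s_+=\max\{s,0\}$, and let $\FF(s)>-\pi^2$ be defined for $s\in\mathbb R$ by
\[
\sqrt{\FF}\coth\sqrt{\FF}=s .
\]
This is the crossover function of \cite[Section~4]{Der}. It satisfies $\FF(-\infty)=-\pi^2$, $\FF(0)=-\pi^2/4$, and $s^2-\FF(s)\sim4s^2e^{-2s}$ as $s\to\infty$.

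\begin{thm}\label{thm:cross}
Assume (A2). Let $f(u;k)$ and $g(u;k)$ be real-analytic near $[0,1]\times\{k_0\}$ and satisfy (A1) for each $k$, and let the front be pushmi-pullyu at $k=k_0$. Then there is an analytic function $\Lambda(k)$ such that, for $k$ near $k_0$, the front without cut-off is pulled if $\Lambda<1$, pushmi-pullyu if $\Lambda=1$, and pushed, with $\lambda=\Lambda$, if $\Lambda>1$. With $s=\frac12(1-\Lambda^{-2})L$, we have
\begin{equation}\label{cross}
\Delta c=\frac{s_+^2-\FF(s)}{L^2}\,[1+o(1)]\qquad\text{as }(k,\eps)\to(k_0,0),
\end{equation}
with no restriction on the size of $s$. For bounded $s$, the quantity $L^2(c(\eps)-2)$ is an analytic function of $\big(s,k,\frac1L,\frac{\ln L}L,\eps\big)$ which equals $\FF(s)$ at $(s,k_0,0,0,0)$.
\end{thm}

For the family of equations proposed in \cite[Section~4]{PPS}, these results take the following form.

\begin{cor}\label{cor}
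Let $f=u(1-u^n)$ and $g=ku^n$, with $n>0$ and $k\in\mathbb R$. Let $\psi(w)=H(w-1)$, let $\chi$ be as in (A2), and put $\Lambda=k/(n+1)$. The front is pulled for $\Lambda<1$, pushmi-pullyu for $\Lambda=1$, and pushed, with $\lambda=\Lambda$, for $\Lambda>1$. Theorem~\ref{thm:asym} holds, with $\ell_\psi=1$ in (i) and (ii), and with
\[
I=\frac1n\Big[\Gamma'(1)-\frac{\Gamma'(1+1/n)}{\Gamma(1+1/n)}\Big],\qquad
\alpha=\frac{(1-\nu)^\nu\,\Gamma(1/n)}{\lambda\,\Gamma\big(\frac{1-\nu}n\big)\Gamma\big(1+\frac\nu n\big)} .
\]
If $n$ is an integer, then Theorems~\ref{thm:conv} and~\ref{thm:cross} apply, and uniformly for $k$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{uniform}
\Delta c=\Theta(k)\,\frac{s_+^2-\FF(s)}{L^2}\,[1+o(1)],\qquad s=\tfrac12(1-\Lambda^{-2})L,
\end{equation}
where $\Theta=1$ for $\Lambda\le1$ and $\Theta=\alpha/\gamma^2$ for $\Lambda>1$.
\end{cor}

\begin{remark}
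For $n=1$, the single formula \eqref{uniform} contains all three cases of Theorem~\ref{thm:PPS}. At $k=2$ we have $I=-1$, so that
\[
\Delta c=\frac{\pi^2}{4L^2}+\frac{\pi^2}{2L^3}\Big(\ln L-\frac12-\ln\frac\pi2\Big)+\OO\Big(\frac{(\ln L)^2}{L^4}\Big).
\]
For $k=2\sqrt2$ and $k=4$, respectively, \eqref{exp4} reads
\[
\Delta c=\frac{\eps^{1/2}}\pi+\frac{\sqrt2}{\pi^2}\,\eps L+\OO(\eps)\qquad\text{and}\qquad
\Delta c=\frac{3^{1/4}}\pi\eps^{3/4}+\frac{\eps^{3/2}L}{\sqrt3\,\pi^2}+\OO(\eps^{3/2}).
\]
The second terms thus exceed, by a factor of $L$, the orders $\eps$ and $\eps^{3/2}$ that were suggested by the numerical experiments in \cite[Section~3.3]{PPS}.
\end{remark}

\begin{remark}
For KPP kinetics, $g=0$, and a Heaviside cut-off, \eqref{exp1} gives a rigorous form of the correction in terms of $A$ and $B$ that was derived formally in \cite{TNT}. Logarithmic switchback terms, as in \eqref{exp4}, were found for the Zeldovich equation with cut-off in \cite{P2}.
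\end{remark}

In Section~\ref{sec:geom}, we analyse the inner and outer regions in the charts of \cite{DPK,PPS}. In Section~\ref{sec:proof}, we match the two regions and prove Theorems~\ref{thm:asym}, \ref{thm:conv} and~\ref{thm:cross} and Corollary~\ref{cor}. Section~\ref{sec:disc} is a short discussion, and Proposition~\ref{prop:div} is proved in Appendix~\ref{app}.

\section{Geometric desingularisation}\label{sec:geom}

Write $f_\eps(u)=f(u)\psi(u/\eps)$ and $g_\eps(u)=g(u)\chi(u/\eps)$, with $f_0=f$ and $g_0=g$. In terms of $P=-U'$, travelling waves satisfy
\begin{equation}\label{sys}
U'=-P,\qquad P'=-(c-g_\eps(U))P+f_\eps(U).
\end{equation}
Up to translation, fronts correspond to positive solutions on $(0,1)$ of
\begin{equation}\label{orbit}
\frac{dP}{dU}=c-g_\eps(U)-\frac{f_\eps(U)}P
\end{equation}
that vanish at both end points. Since $f_\eps\ge0$, every front satisfies
\begin{equation}\label{cone}
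0<P\le(|c|+\|g\|_\infty)U .
\end{equation}
We blow up the origin in $(U,P,\eps)$-space as in \cite{DPK,PPS}. In the rescaling chart $K_2$, which covers $U\le\eps$, we use the coordinates $w=U/\eps$ and $y=P/U$. In the phase-directional chart $K_1$, which covers $U\ge\eps$, we use $t=-\ln U$ and $q=P/U$. The two regions meet at $w=1$, that is, at $t=L$. The letter $C$ denotes positive constants that may change from line to line.

We begin with two lemmas that are used in both charts.

\begin{lem}\label{lem:comp}
Let $\eps\in[0,1)$. For $i=1,2$, let $P_i>0$ solve $dP_i/dU=a_i-f_\eps/P_i$ on $(0,1)$, with $a_i$ bounded and $P_i(1^-)=0$. Then
\begin{equation}\label{comp}
(P_1-P_2)(U)=\int_U^1(a_2-a_1)(u)\exp\Big(-\int_U^u\frac{f_\eps}{P_1P_2}\Big)du .
\end{equation}
In particular, there is at most one front for each speed. A front with $\liminf_{U\to0}P/U>1$ has minimal speed. If $f_\eps$ vanishes near $0$, there is at most one front speed.
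\end{lem}

\begin{proof}
The difference $d=P_1-P_2$ satisfies $d'=a_1-a_2+f_\eps d/(P_1P_2)$. We integrate with an integrating factor; the boundary term at $1$ vanishes, since $d(1^-)=0$ and $f_\eps\ge0$. This gives \eqref{comp}.

Let $P_1$ and $P_2$ be fronts with speeds $c_1<c_2$, so that $P_1>P_2$. If $\liminf P_2/U>1$, then $f_\eps/(P_1P_2)\le(1-\delta)/U$ near $0$ for some $\delta>0$. Hence $d\ge U^{1-\delta}/C$ near $0$, which contradicts \eqref{cone}. If $f_\eps$ vanishes near $0$, then \eqref{comp} gives $d(0^+)>0$, which is again a contradiction.
\end{proof}

\begin{lem}\label{lem:ift}
Consider the equation
\begin{equation}\label{volterra}
y(x)=\frac1x\int_0^x\Big(a(r)-\frac{b(r)}{y(r)}\Big)dr,\qquad0<x\le x_1 .
\end{equation}
Suppose that for real $\bar a,\bar b\in L^\infty(0,x_1)$ it has a solution $\bar y$ with values in a compact subset of $(0,\infty)$, and that $\bar b/\bar y^2\le1-\delta$ for some $\delta>0$. Then $\bar y$ extends to a family of solutions in $C_b((0,x_1])$ which is holomorphic in $(a,b)$ near $(\bar a,\bar b)$ in $L^\infty\times L^\infty$, and real for real $(a,b)$.
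\end{lem}

\begin{proof}
Put $p=\bar b/\bar y^2$. By the holomorphic implicit function theorem, it suffices to show that $z-\frac1x\int_0^xpz=\phi$ has a unique solution $z\in C_b$ for each $\phi\in C_b$. Writing $z=\phi+Z/x$, we must solve $Z'=pZ/x+p\phi$ with $Z=\OO(x)$. One solution is
\[
Z(x)=\int_0^xp(r)\phi(r)\exp\Big(\int_r^x\frac{p(u)}u\,du\Big)dr,
\]
because the exponential is at most $(x/r)^{1-\delta}$. It is the only one, as non-zero solutions of the homogeneous equation have modulus at least $x^{1-\delta}/C$.
\end{proof}

\subsection{Dynamics in chart $K_2$ (``Inner region'')}

\begin{lem}\label{lem:inner}
Equation~\eqref{y0} has a unique bounded solution $y_0\ge1$. It satisfies $\inf y_0>\lambda$ and $y_0\le c_*$.
\end{lem}

\begin{proof}
The right-hand side of \eqref{y0} is an order-preserving map on functions with values in $[\lambda,c_*]$. The iterates of the constant $c_*$ therefore decrease to a solution $y_0$, and
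\[
y_0(w)-\lambda=\frac1w\int_0^w\Big(\frac1\lambda-\frac\psi{y_0}\Big)\ge\frac1{\lambda w}\int_0^w(1-\psi).
\]
By (A2), the last expression has a positive lower bound on $(0,1]$.

If $y\ge1$ is another bounded solution, then $d=w(y-y_0)$ satisfies $d'=\psi d/(wyy_0)$. Hence $|d(w)|\ge|d(1)|\,w^{1/\inf y_0}$. Since $d=\OO(w)$, it follows that $d\equiv0$.
\end{proof}

In chart $K_2$, Equation~\eqref{orbit} with $P(0^+)=0$ is \eqref{volterra} on $(0,1]$, with
\[
a(w)=c-\chi(w)g(\eps w),\qquad b(w)=\psi(w)h(\eps w).
\]
These functions are within $\OO(|c-c_*|+\eps^\beta)$ of $c_*$ and $\psi$ in $L^\infty$. We apply Lemma~\ref{lem:ift} with $\bar y=y_0$. For $(c,\eps)$ near $(c_*,0)$, we obtain a solution $y$ with $\inf y>1$, and we denote its value at $w=1$ by $Q(c,\eps)$. Then $Q$ is analytic in $c$, and
\begin{equation}\label{Q}
Q(c_*,0)=m,\qquad Q(c,\eps)=Q(c,0)+\OO(\eps^\beta).
\end{equation}
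If $f$ and $g$ are analytic at $0$, then $(a,b)$ depends holomorphically on $(c,\eps)$, and hence so does $Q$.

\subsection{Dynamics in chart $K_1$ (``Outer region'')}

In this region the cut-off is inactive. The point $(U,P)=(1,0)$ is a hyperbolic saddle of \eqref{sys}. For $\eps=0$, one branch of its unstable manifold is a graph $P=P(U;c)>0$ over all of $(0,1)$, because $f>0$ there. By Lemma~\ref{lem:comp}, it is the only positive solution of \eqref{orbit} that vanishes at $U=1$, and it decreases with $c$. We have $P(0^+;c)=0$ for $c\ge c_*$ and $P(0^+;c)>0$ for $c<c_*$.

With $x=1-U$, the function $P/x$ solves \eqref{volterra} with $a=g(1-x)-c$ and $b=-f(1-x)/x\le0$. By Lemma~\ref{lem:ift}, $P(U;c)$ is therefore analytic in $c$ and in $(f,g)\in C^1\times C^0$, for each $U\in(0,1)$. Taking difference quotients in \eqref{comp}, we find
\begin{equation}\label{dcP}
\partial_cP(U;c_*)=-\int_U^1\exp\Big(-\int_U^u\frac f{P_*^2}\Big)du .
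\end{equation}
In chart $K_1$, the unstable manifold is $q(t;c)=e^tP(e^{-t};c)$. With the dot denoting $d/dt$, it satisfies
\begin{equation}\label{K1}
\dot q=\frac{q^2-cq+1}q+R(t,q),\qquad R(t,q)=g(e^{-t})+\frac{h(e^{-t})-1}q .
\end{equation}
By (A1), $|qR|\le C(1+|q|)e^{-\beta t}$. The inner and outer solutions join to a front precisely when
\begin{equation}\label{match}
q(L;c)=Q(c,\eps).
\end{equation}

\subsection{Singular orbit}

The following description of $q_*=q(\cdot\,;c_*)$ is standard; we include the proof because we need the rates.

\begin{lem}\label{lem:tail}
If $c_*>2$, then $q_*=\lambda+\OO(e^{-\beta t})$. If $c_*=2$, the front is either pulled, with $1/(1-q_*)=\xi+B/A+o(1)$, or pushmi-pullyu, with $q_*=1+\OO(e^{-\beta t/2})$.
\end{lem}

\begin{proof}
By \eqref{cone}, $q_*$ is bounded. For large $t$ it is bounded away from zero, since $\dot q>0$ when $q$ is small. As $R\to0$, it follows that $q_*$ tends to $\lambda$ or $1/\lambda$.

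Let $c_*>2$, and suppose the limit is $1/\lambda$. For a large $t_0$ and $c$ slightly below $c_*$, we then have $q(t_0;c)<1$, while $\dot q=2-c+R<0$ on $\{q=1,\ t\ge t_0\}$. Thus $P(0^+;c)=0$, which is impossible. So the limit is $\lambda$, and $z=q_*-\lambda$ is a bounded solution of $\dot z=(\gamma+o(1))z+\OO(e^{-\beta t})$. Integration from $t=\infty$ gives $z=\OO(e^{-\beta t})$.

Let $c_*=2$. Then $U_*=e^{-(1+o(1))\xi}$, and $(e^\xi U_*)''=\OO(e^\xi U_*^{1+\beta})=\OO(e^{-\beta\xi/2})$. Hence
\[
e^\xi U_*=A\xi+B+\OO(e^{-\beta\xi/2}),\qquad(e^\xi U_*)'=A+\OO(e^{-\beta\xi/2}).
\]
The sign and the decay rate of $U_*$ force either $A>0$, or $A=0<B$. It remains to note that $1-q_*=(e^\xi U_*)'/(e^\xi U_*)$.
\end{proof}

In blown-up space, the singular orbit thus consists of three pieces: the graph of $q_*$, an arc on the blow-up locus along which $q$ increases from $\lambda$ to $m$, and the graph of $y_0$.

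Outside the pulled regime, Lemma~\ref{lem:tail} shows that $\rho$ is well defined and bounded, with $\rho(u)=1+\OO(u^{\beta/2})$. Hence $I$ and $M$ are finite. Equation~\eqref{dcP} becomes $-\partial_cP=U^\nu\rho(U)^{-1}\int_U^1u^{-\nu}\rho(u)\,du$, so that, as $t\to\infty$,
\begin{equation}\label{dcq}
-\partial_cq(t;c_*)=\begin{cases}t+I+o(1)&\text{in the pushmi-pullyu regime},\\ (M+o(1))e^{\gamma t}&\text{in the pushed regime}.\end{cases}
\end{equation}

\section{Proof of the main results}\label{sec:proof}

\subsection{Persistence of the singular orbit}

\begin{prop}\label{prop:pers}
For small $\eps>0$, Equation~\eqref{match} has exactly one root $c(\eps)$ near $c_*$, and $c(\eps)\to c_*$ as $\eps\to0^+$. That root is the minimal front speed for \eqref{pde}, and the uniqueness statements of Theorem~\ref{thm:asym} hold. For a family as in Theorem~\ref{thm:cross}, the same is true as $(k,\eps)\to(k_0,0)$.
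\end{prop}

\begin{proof}
A root yields a front with $\liminf P/U\ge\inf y>1$. By Lemma~\ref{lem:comp}, it therefore suffices to find a root in $(c_*-\delta,c_*+\delta)$, for any small $\delta>0$ and all sufficiently small $\eps$.

For $c=c_*+\delta$, choose $\bar q\in(\lambda,\frac{\lambda+m}2)$ with $\bar q+1/\bar q<c$. For large $t_0$ we have $q(t_0;c)<q_*(t_0)<\bar q$, and $\dot q<0$ on $\{q=\bar q,\ t\ge t_0\}$. Hence $q(L;c)<\bar q<Q(c,\eps)$.

For $c=c_*-\delta$, we have $q(t;c)\to\infty$. For large $t_0$, therefore, $q(t_0;c)>c_*+1$, and $\dot q>0$ on $\{q=c_*+1,\ t\ge t_0\}$. Hence $q(L;c)>c_*+1>Q(c,\eps)$.

The intermediate value theorem gives a root. We have used only \eqref{Q}, the bound on $R$, and strict inequalities at the fixed time $t_0$, so the argument persists for $k$ near $k_0$.
\end{proof}

\subsection{Asymptotics of $\Delta c$}

In this subsection, we complete the proof of Theorem~\ref{thm:asym}.

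\subsubsection{Pulled and pushmi-pullyu front propagation: $c_*=2$}\label{sec:pulled}

Put $x=q-c/2$ and $\mu=c^2/4-1$, so that $q^2-cq+1=x^2-\mu$. On the set $\{\mu<x_+^2\}$, we define the real-analytic functions
\[
J(x,\mu)=\int_x^\infty\frac{dr}{r^2-\mu},\qquad W(x,c)=\frac c2J(x,\mu)-\frac12\ln(x^2-\mu).
\]
Then $\partial_xW=-q/(x^2-\mu)$, and along solutions of \eqref{K1},
\begin{equation}\label{dW}
\frac d{dt}(W+t)=-\frac{qR}{x^2-\mu}.
\end{equation}
For $c<2$ we write $c=2\cos\theta$, so that $\mu=-\sin^2\theta$. To isolate the singularity of $W$ at $\theta=0$, let
\[
G(v,c)=\frac12\ln(1-\mu v^2)-\frac c2\int_0^v\frac{dr}{1-\mu r^2}.
\]
This function is holomorphic for $|\mu v^2|<1$, with $\partial_vG=-(c/2+\mu v)/(1-\mu v^2)$ and $G(v,2)=-v$. From $J(x,\mu)+J(-x,\mu)=\pi/\sin\theta$, we obtain
\begin{equation}\label{WG}
\begin{aligned}
W(1/v,c)&=\pi\cot\theta-G(v,c)+\ln(-v)&&\text{for }v<0,\\
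W(\mu v,c)&=\tfrac\pi2\cot\theta-\ln\sin\theta-G(v,c)&&\text{for }v\in\mathbb R.
\end{aligned}
\end{equation}
Accordingly, with $x(t;c)=q(t;c)-c/2$, we define in the pulled regime
\[
S(\theta)=\pi\cot\theta,\qquad v=\frac1{x(t;c)},\qquad\EE_t(c)=G(v,c)-\ln(-v)-t,
\]
and in the pushmi-pullyu regime
\[
S(\theta)=\frac\pi2\cot\theta-\ln\sin\theta,\qquad v=\frac{x(t;c)-x(t;2)}\mu,\qquad\EE_t(c)=G(v,c)-t .
\]
The key observation is that $\EE_t$ is holomorphic on a disc that shrinks algebraically in $t$, while its variation decays exponentially.

\begin{lem}\label{lem:disc}
There are $t_0,\eta,C>0$ such that, for $\tau\ge t_0$, the function $\EE_\tau$ is holomorphic on $D_\tau=\{c\in\mathbb C:|c-2|\le\eta\tau^{-2}\}$ and satisfies $|\partial_\tau\EE_\tau|\le C\tau^2e^{-\beta\tau/2}$ there. Moreover, $\EE_\tau(2)\to\ell-\ell_\psi$ as $\tau\to\infty$.
\end{lem}

\begin{proof}
We first fix $t_0$ large and then $\eta$ small. The function $q(t_0;\cdot)$ is holomorphic near $2$. For $c\in D_\tau$, we continue it to $t\in[t_0,\tau]$ by means of \eqref{K1}, whose right-hand side is holomorphic in $c$ and in $q\ne0$.

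In the pulled regime,
\[
\dot v=-\frac{1-\mu v^2}{c/2+1/v}-v^2R .
\]
By Lemma~\ref{lem:tail}, $v(t;2)/t\to-1$, so we may assume $|v(t_0;c)+t_0|<t_0/4$. As long as $|v+t|\le t/2$, we have $|\mu v^2|\le C\eta$, $|1/v|\le2/t_0$, and $|v^2R|\le Ct^2e^{-\beta t}$, and hence $|\dot v+1|\le1/4$. It follows that $|v+t|\le t/4$ on all of $[t_0,\tau]$. Thus $\EE_\tau$ is holomorphic on $D_\tau$, and
\begin{equation}\label{dE}
\partial_t\EE_t=\frac{c/2+1/v}{1-\mu v^2}\,v^2R=\frac{qR}{q^2-cq+1}=\OO(t^2e^{-\beta t}).
\end{equation}
At $c=2$, we have $-v=\xi+B/A+o(1)$ and $t=\xi-\ln(A\xi+B)+o(1)$. Therefore $\EE_t(2)\to B/A+\ln A$.

In the pushmi-pullyu regime, put $z=x(t;c)-x(t;2)$, so that $|z(t_0)|\le C|c-2|$. As long as $|z|\le1/\tau$, Equation~\eqref{K1} and Lemma~\ref{lem:tail} give
\[
|\dot z|\le C|c-2|+C\big(\tau^{-1}+e^{-\beta t/2}\big)|z| .
\]
Gr\"onwall's inequality yields $|z|\le C|c-2|\,t\le C\eta/\tau$, with $C$ independent of $\eta$ and $\tau$. For small $\eta$, this bound therefore holds on all of $[t_0,\tau]$. Hence $v=z/\mu$ is holomorphic on $D_\tau$, with $|v|\le Ct$ and $|\mu v^2|\le1/2$. Since $x(t;2)$, its derivative, and $R$ are all $\OO(e^{-\beta t/2})$, we also have
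\[
\dot z=\frac{z^2-\mu}{z+c/2}+\OO(e^{-\beta t/2}),\qquad\text{that is,}\qquad
\dot v=-\frac{1-\mu v^2}{c/2+\mu v}+\OO\big(e^{-\beta t/2}/|\mu|\big).
\]
Thus $\partial_\tau\EE_\tau=\OO(e^{-\beta\tau/2}/|\mu|)$. This is the claimed bound on $\partial D_\tau$, and the maximum principle extends it to $D_\tau$. Finally, $v(t;2)=\partial_cq(t;2)-\frac12$, so that $\EE_t(2)\to I+\frac12$ by \eqref{dcq}.
\end{proof}

By Cauchy's estimates, $|\partial_\tau\partial_c^j\EE_\tau|\le C_j\tau^{2j+2}e^{-\beta\tau/2}$ for $|c-2|\le\frac12\eta\tau^{-2}$. These discs are nested, so we may integrate in $\tau$. It follows that each $\partial_c^j\EE_\tau$ is bounded on them, uniformly in $\tau$, and that the limits
\begin{equation}\label{ej}
e_j=\lim_{\tau\to\infty}\frac1{j!}\,\partial_c^j\EE_\tau(2)
\end{equation}
exist and are approached faster than any power of $1/\tau$.

\begin{remark}\label{rem:unif}
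In the pulled regime, the estimates in Lemma~\ref{lem:disc} use only the bound on $R$ and a strict inequality at $t_0$. They therefore hold with the same constants for all $(f,g)$ that are close in $C^1\times C^0$ to a given pulled pair and satisfy (A1) with fixed $\beta$ and $C$. All such pairs are pulled, and each $e_j$ is continuous in $(f,g)$, as a uniform limit of continuous functions.
\end{remark}

\begin{lem}\label{lem:inv}
Let $E(c,\eps)$ be real-analytic near $(2,0)$. For large $L$ and small $\eps$, the equation
\begin{equation}\label{quant}
S(\theta)=L+E(2\cos\theta,\eps)
\end{equation}
has exactly one root $\theta\in[1/L,4/L]$. In the pulled regime, $L\theta$ is an analytic function of $(1/L,\eps)$ with value $\pi$ at the origin. In the pushmi-pullyu regime, it is an analytic function of $(1/L,(\ln L)/L,\eps)$ with value $\pi/2$ at the origin.
\end{lem}

\begin{proof}
Uniqueness holds because $S'\le-L^2/C$ on the interval. With $\vartheta=L\theta$, $\zeta_1=1/L$, and $\zeta_2=(\ln L)/L$, the equation reads
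\[
\pi\zeta_1\cot(\zeta_1\vartheta)=1+\zeta_1E\qquad\text{or}\qquad
\frac\pi2\zeta_1\cot(\zeta_1\vartheta)+\zeta_2-\zeta_1\ln\frac{\sin(\zeta_1\vartheta)}{\zeta_1}=1+\zeta_1E .
\]
Both are analytic near $(\zeta_1,\zeta_2,\eps)=0$ for $\vartheta>0$, where they reduce to $\pi/\vartheta=1$ and $\pi/(2\vartheta)=1$, respectively. The implicit function theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}(i) and (ii)]
Let $\theta\in[1/L,4/L]$ and $\tau=\sqrt L$, and fix an integer $N\ge1$. For all $q>0$, the right-hand side of \eqref{dW} is $\OO(L^2e^{-\beta t})$. By \eqref{WG},
\[
W(x(L;c),c)+L=W(x(\tau;c),c)+\tau+\OO(L^2e^{-\beta\tau})=S(\theta)-\EE_\tau(c)+\OO(L^2e^{-\beta\tau/2}).
\]
In the pushmi-pullyu regime, we have used here that $x(\tau;c)-\mu v=\OO(e^{-\beta\tau/2})$ and $\partial_xW=\OO(L^2)$. Since $|c-2|=\OO(L^{-2})=o(\tau^{-2})$, Taylor's theorem and \eqref{ej} give
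\[
\EE_\tau(c)=\sum_{j<N}e_j(c-2)^j+\OO(L^{-2N}).
\]
As $m>1$, the function $W(Q(c,0)-c/2,c)$ is analytic at $c=2$, where its value is $\ell_\psi$. Let $E_N$ be the sum of the terms of degree less than $N$ in the formal series
\begin{equation}\label{formal}
\widehat E(c)=W\big(Q(c,0)-\tfrac c2,c\big)+\sum_{j\ge0}e_j(c-2)^j,
\end{equation}
so that $E_N(2)=\ell$. Using \eqref{Q}, we arrive at
\[
W\big(q(L;c)-\tfrac c2,c\big)-W\big(Q(c,\eps)-\tfrac c2,c\big)=S(\theta)-L-E_N(c)+\OO(L^{-2N}).
\]
The right-hand side is positive at $\theta=1/L$ and negative at $\theta=4/L$. Since $W$ is strictly decreasing in $q>0$, the root $c(\eps)=2\cos\theta$ of \eqref{match} lies in this range and satisfies
\[
S(\theta)=L+E_N(2\cos\theta)+\OO(L^{-2N}).
\]
Because $S'\le-L^2/C$, this $\theta$ differs by $\OO(L^{-2N-2})$ from the root of \eqref{quant} with $E=E_N$. As $\Delta c=4\sin^2(\theta/2)$ and $N$ is arbitrary, Lemma~\ref{lem:inv} yields the expansions to all orders.

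For $N=1$ we have $S(\theta)=L+\ell+\OO(L^{-2})$. We insert this into $\Delta c=\tan^2\theta-\frac34\tan^4\theta+\OO(\theta^6)$, which gives \eqref{exp1}. It also gives \eqref{exp2}, since in that case $\ln\sin\theta=\ln\frac\pi{2L}+\OO((\ln L)/L)$.
\end{proof}

\subsubsection{Pushed front propagation: $c_*>2$}\label{sec:pushed}

\begin{proof}[Proof of Theorem~\ref{thm:asym}(iii)]
Fix $D>0$, and let $c=c_*-\delta$ with $\delta=D\eps^\gamma$. By \eqref{K1} and Lemma~\ref{lem:tail}, the positive function $z=q(t;c)-q_*(t)$ satisfies
\[
\dot z=\delta+z\Big(1-\frac{h(e^{-t})}{q_*(q_*+z)}\Big)=\delta+\frac{z(z+\gamma\lambda)}{z+\lambda}+\OO(ze^{-\beta t})
\]
for large $t$. In particular, $\dot z\ge\gamma z/2$ for $t\ge t_0$, with $t_0$ independent of $\delta$. Let
\[
\Psi(z)=\ln z-\nu\ln(z+\gamma\lambda),\qquad\text{so that}\qquad0<\Psi'(z)=\frac{\gamma(z+\lambda)}{z(z+\gamma\lambda)}\le\frac1z .
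\]
Then $\frac d{dt}\Psi(z)=\gamma+\OO(\delta/z+e^{-\beta t})$. For fixed $\tau\ge t_0$, it follows that
\[
\Psi(z(L))=\Psi(z(\tau))+\gamma(L-\tau)+\OO\big(\delta/z(\tau)+e^{-\beta\tau}\big).
\]
As $\eps\to0$, we have $z(\tau)/\delta\to-\partial_cq(\tau;c_*)$. Letting first $\eps\to0$ and then $\tau\to\infty$, and using \eqref{dcq}, we obtain
\[
\lim_{\eps\to0}\Psi(z(L))=\ln(MD)-\nu\ln(\gamma\lambda)=\Psi(m-\lambda)+\ln(D/\alpha).
\]
On the other hand, $Q(c,\eps)-q_*(L)\to m-\lambda$. For $D\ne\alpha$ and small $\eps$, the difference $q(L;c)-Q(c,\eps)$ therefore has the sign of $D-\alpha$. By Proposition~\ref{prop:pers}, $\Delta c/\eps^\gamma\to\alpha$.
\end{proof}

\subsection{Convergence of the expansions}

We now assume that $f$ and $g$ are analytic at $0$, and prove Theorem~\ref{thm:conv}. In \cite{DPK,PPS}, the vector field is brought to a smooth normal form after blow-up. We instead normalise the system without cut-off \emph{before} blow-up. Its origin is a sink, so the transformation is analytic. The next lemma is the classical Poincar\'e-Dulac theorem with parameters (see \cite{Arn}), and we recall the standard proof. For $c>2$, let $\lambda_\pm=\frac12(c\pm\sqrt{c^2-4})$.

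\begin{lem}\label{lem:nf}
Near the origin, System~\eqref{sys} with $\eps=0$ admits the following coordinates. They are real-analytic jointly in $(U,P)$, in $c$ near $c_*$, and in any further analytic parameter.
\begin{itemize}
\item[(a)] If $c_*=2$, there are coordinates $(\tilde U,\tilde P)=(U,P)+\OO(U^2+P^2)$ in which
\[
\tilde U'=-\tilde P,\qquad\tilde P'=\tilde U-c\tilde P .
\]
\item[(b)] If $c_*>2$, there are coordinates $(X,Y)=(P-\lambda_+U,P-\lambda_-U)+\OO(U^2+P^2)$ in which
\[
X'=-\lambda_-X,\qquad Y'=-\lambda_+Y+b(c)X^N .
\]
Here $N=\lambda^2\ge2$ if $\lambda^2$ is an integer; otherwise, the last term is absent.
\end{itemize}
\end{lem}

\begin{proof}
Let $\varphi_\xi$ be the flow of the given system, and $\varphi^0_\xi$ that of the target system, both with complex data and parameters. Let $\mathcal R$ be the difference of the two vector fields. If
\[
\mathcal H(z)=\lim_{\xi\to\infty}\varphi^0_{-\xi}(\varphi_\xi z)=z+\int_0^\infty D\varphi^0_{-\xi}(\varphi_\xi z)\,\mathcal R(\varphi_\xi z)\,d\xi
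\]
converges uniformly for small $z$, it is the required conjugacy.

In case (a), $|\varphi_\xi z|\le Ce^{-0.9\xi}|z|$ and $\|D\varphi^0_{-\xi}\|\le Ce^{1.1\xi}$. Since $\mathcal R=\OO(|z|^2)$, the integral converges.

In case (b), we first diagonalise the linear part. For $i+j\ge2$, the only divisor $i\lambda_-+j\lambda_+-\lambda_\pm$ that can vanish at $c_*$ is $N\lambda_--\lambda_+$. For any $N_0$, finitely many polynomial transformations, analytic in the parameters, therefore achieve $\mathcal R=\OO(|z|^{N_0})$. The triangular target system can be integrated explicitly, which shows that $\|D\varphi^0_{-\xi}\|\le Ce^{C_0\xi}$ on the unit ball, with $C_0$ independent of $N_0$. As $|\varphi_\xi z|\le Ce^{-\xi/(2\lambda)}|z|$, the integral converges for large $N_0$.
\end{proof}

Fix a small $r_0>0$. The front with cut-off passes through the \emph{entry point} $(r_0,P(r_0;c))$ and the \emph{exit point} $(\eps,\eps Q(c,\eps))$; we mark values at these points by the superscripts ``in'' and ``out''. By \eqref{cone}, the orbit between them lies in the domain of Lemma~\ref{lem:nf}, and in case (a) it satisfies $\tilde U>0$. The new coordinates of the entry point are analytic in $c$. Those of the exit point, \emph{divided by $\eps$}, are analytic in $(c,\eps)$ near $(c_*,0)$.

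\subsubsection{Pulled and pushmi-pullyu front propagation: $c_*=2$}

Let $\tilde x=\tilde P/\tilde U-c/2$. Then $\tilde x'=\tilde x^2-\mu$, and $W(\tilde x,c)-\ln\tilde U$ is constant along orbits in the invariant set $\{\mu<\tilde x_+^2\}$. At $(c,\eps)=(2,0)$, we have $\tilde x^{\rm out}=m-1>0$ and $\tilde U^{\rm out}/\eps=1$. The front therefore lies in that set, and $c=c(\eps)$ satisfies the exact equation
\begin{equation}\label{exact}
W(\tilde x^{\rm in},c)=L+E^0(c,\eps),\qquad E^0=W(\tilde x^{\rm out},c)+\ln\tilde U^{\rm in}-\ln(\tilde U^{\rm out}/\eps).
\end{equation}
The function $E^0$ is analytic near $(2,0)$.

Along $U_*$, the function $\tilde U$ solves the linear equation and equals $U_*+\OO(U_*^2)$. Hence $\tilde U=(A\xi+B)e^{-\xi}$ and $\tilde x=-A/(A\xi+B)$ there. In the pulled regime, $v=1/\tilde x^{\rm in}$ is thus negative and analytic near $c=2$. In the pushmi-pullyu regime, $\tilde x^{\rm in}$ vanishes at $c=2$, so that $v=\tilde x^{\rm in}/\mu$ is analytic. In both cases, \eqref{WG} turns \eqref{exact} into an equation of the form \eqref{quant} with analytic $E$. We know from Section~\ref{sec:pulled} that $\theta\in[1/L,4/L]$. Lemma~\ref{lem:inv} and $\Delta c=4\sin^2(\theta/2)$ now give the first two lines of \eqref{conv}.

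\subsubsection{Pushed front propagation: $c_*>2$}

Along $U_*$, the coordinate $X$ is a multiple of $e^{-\xi/\lambda}$, but is also $\OO(U_*)=\OO(e^{-\lambda\xi})$. Hence $X^{\rm in}(c_*)=0$. By \eqref{dcq},
\[
\frac{dX^{\rm in}}{dc}(c_*)=(1+\OO(r_0))\,\partial_cP(r_0;c_*)+\OO(r_0)=-(M+o(1))\,r_0^\nu
\]
as $r_0\to0$. For small $r_0$ and $\delta=c_*-c$, we can therefore write $X^{\rm in}=\delta X_1(c)$, where $X_1$ is analytic and positive. We also write $(X^{\rm out},Y^{\rm out})=\eps\,(X_2,Y_2)$. The functions $X_2$ and $Y_2$ are analytic in $(c,\eps)$, and their values at $(c_*,0)$ are $m-\lambda>0$ and $m-1/\lambda>0$.

Let $T$ be the $\xi$-time that the front takes from entry to exit. Integration of the normal form gives
\begin{equation}\label{XY}
\eps X_2=\delta X_1e^{-\lambda_-T},\qquad
\eps Y_2=e^{-\lambda_+T}\Big[Y^{\rm in}+b\,(\delta X_1)^N\,T\int_0^1e^{(\lambda_+-N\lambda_-)Tr}dr\Big].
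\end{equation}
We introduce
\[
\zeta_1=\eps^\gamma,\qquad\zeta_2=\eps^\gamma L,\qquad D=\delta/\zeta_1,\qquad\vartheta=\lambda_+T-L,
\]
so that $c=c_*-D\zeta_1$ and $\delta T=D(\zeta_2+\zeta_1\vartheta)/\lambda_+$. We define analytic functions $\gamma_1(c)$ and, in the resonant case, $\gamma_2(c)$ by
\[
1-\lambda_+^{-2}=\gamma-\delta\gamma_1,\qquad\lambda_+-N\lambda_-=\delta\gamma_2 .
\]
Since $d\lambda_+/dc=\lambda_+^2/(\lambda_+^2-1)$, we have $\gamma_1(c_*)=2/[\lambda(\lambda^2-1)]$. System~\eqref{XY} becomes
\begin{equation}\label{Dsys}
\begin{aligned}
DX_1&=X_2\exp\big(\gamma_1D\zeta_2+\vartheta/\lambda_+^2\big),\\
Y_2e^\vartheta&=Y^{\rm in}+bX_1^N(D\zeta_1)^{N-1}(\delta T)\int_0^1e^{\gamma_2(\delta T)r}dr .
\end{aligned}
\end{equation}
These equations are analytic in $(D,\vartheta,\zeta_1,\zeta_2,\eps)$, regarded as independent variables.

For the actual front, $D\to\alpha$ by \eqref{exp3}, and the first equation then shows that $\vartheta$ tends to a finite limit $\vartheta_0$. Hence $(\alpha,\vartheta_0,0,0,0)$ solves \eqref{Dsys}. At that point, the Jacobian with respect to $(D,\vartheta)$ is triangular, with non-zero diagonal entries $X_1$ and $Y_2e^{\vartheta_0}$. By the implicit function theorem, $D=\alpha\Phi(\zeta_1,\zeta_2,\eps)$ with $\Phi$ analytic, which is the third line of \eqref{conv}.

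On $\{\zeta_1=\eps=0\}$, the second equation gives $\vartheta=\vartheta_0$, and the first reduces to $D=\alpha e^{\gamma_1(c_*)D\zeta_2}$. Therefore
\[
D=\alpha+\alpha^2\gamma_1(c_*)\zeta_2+\OO(\zeta_1+\eps+\zeta_2^2).
\]
As $\eps$ and $\zeta_2^2$ are both $\OO(\zeta_1)$, this is \eqref{exp4}, and Theorem~\ref{thm:conv} is proved.

\subsection{Transition from pulled to pushed propagation}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
We apply Lemmas~\ref{lem:ift} and~\ref{lem:nf}(a) with $k$ as an additional parameter. Then $\tilde x^{\rm in}(c,k)$ and $E^0(c,k,\eps)$ are analytic, and $\tilde x^{\rm in}(2,k_0)=0$.

\emph{Step 1: the function $\Lambda$.} By the implicit function theorem, the equation $\tilde x^{\rm in}(2\sqrt{1+\sigma^2},k)=\sigma$ has an analytic solution $\sigma(k)$ with $\sigma(k_0)=0$. Since $\tilde x^{\rm in}-\sigma$ vanishes when $\mu=\sigma^2$, we have
\begin{equation}\label{xin}
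\tilde x^{\rm in}=\sigma-(\sigma^2-\mu)\,p(c,k)
\end{equation}
for some analytic $p$. For small $\mu\ge0$, it follows that
\begin{equation}\label{sign}
\tilde x^{\rm in}-\sqrt\mu=(\sigma-\sqrt\mu)\big[1-(\sigma+\sqrt\mu)p\big]\quad\text{has the sign of }\sigma-\sqrt\mu .
\end{equation}
Consider the system without cut-off, for $(c,k)$ near $(2,k_0)$. If $\mu\ge0$ and $\tilde x^{\rm in}\le\sqrt\mu$, the solution of $\tilde x'=\tilde x^2-\mu$ stays small, and the unstable manifold is a front. Otherwise $\tilde x$ blows up and $\tilde U$ reaches zero, which \eqref{cone} excludes for a front. By \eqref{sign}, therefore, $c_*=2(1+\sigma_+^2)^{1/2}$. If $\sigma\le0$, then $\tilde x^{\rm in}(2,k)=-A/(A\xi+B)$ has the sign of $\sigma$. Thus $\Lambda=\sigma+\sqrt{1+\sigma^2}$ has the stated properties, and $\sigma L=\Lambda s$.

\emph{Step 2: an exact equation.} By Proposition~\ref{prop:pers}, $c=c(\eps)$ tends to $2$ as $(k,\eps)\to(k_0,0)$. Hence \eqref{exact} holds, with $\mu<(\tilde x^{\rm in})_+^2$, and \eqref{sign} then gives $\mu<\sigma_+^2$. By \eqref{xin},
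\[
W(\tilde x^{\rm in},c)-W(\sigma,c)=p\int_0^1\frac{c/2+\sigma-(\sigma^2-\mu)pr}{1-2\sigma pr+(\sigma^2-\mu)p^2r^2}\,dr,
\]
which is analytic near $(2,k_0)$. Consequently, there is an analytic function $E$ such that
\begin{equation}\label{master}
\frac c2J(\sigma,\mu)-\frac12\ln(\sigma^2-\mu)=L+E(c,k,\eps).
\end{equation}
Moreover, $\Delta c=(\sigma_+^2-\mu)[1+o(1)]$. It suffices to prove \eqref{cross} along sequences on which $s$ has a limit $s_0\in[-\infty,\infty]$.

\emph{Step 3: $s_0$ is finite.} With $\hat\mu=L^2\mu$, Equation~\eqref{master} reads
\begin{equation}\label{scaled}
\frac c2J(\Lambda s,\hat\mu)=1-\frac{\ln L}L+\frac1L\Big[E+\frac12\ln(\Lambda^2s^2-\hat\mu)\Big],\qquad c=2\sqrt{1+\hat\mu/L^2}.
\end{equation}
The function $J(s_0,\cdot)$ increases from $0$ to $\infty$ on $(-\infty,(s_0)_+^2)$, with positive derivative. Evaluating the integral shows that it equals $1$ at $\FF(s_0)$.

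If $\hat\mu\to-\infty$ along a subsequence, the left-hand side of \eqref{scaled} tends to $0$, while the right-hand side is at least $1+o(1)$. If $\hat\mu\to(s_0)_+^2$, the left-hand side tends to $\infty$ by Fatou's lemma, while the right-hand side is at most $1+o(1)$. Both are impossible, so $\hat\mu\to\FF(s_0)$, which gives \eqref{cross}. The implicit function theorem, applied to \eqref{scaled}, gives the last assertion of the theorem.

\emph{Step 4: $s_0=-\infty$.} Here $\sigma<0$, so $\mu=-\omega^2$ with $\omega\to0^+$, and
\[
\omega J(\sigma,\mu)=\pi-\arctan(\omega/|\sigma|)\in[\pi/2,\pi].
\]
The logarithm in \eqref{master} is $\OO(|\ln\omega|)=o(J)$, so $J\sim L$. Thus $\omega L$ is bounded, $\omega/|\sigma|\to0$, and $\omega L\to\pi$. This is \eqref{cross}.

\emph{Step 5: $s_0=\infty$.} If $\mu\le(1-\delta)\sigma^2$ for a fixed $\delta>0$, the left-hand side of \eqref{master} is $\OO(1/\sigma)=o(L)$, which is impossible. Hence $\mu=r^2$ with $r/\sigma\to1$. Put $\phi(r)=2r/(r+\sqrt{1+r^2})$, so that $\phi(\sigma)L=2s$. Equation~\eqref{master} becomes
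\[
\frac1{\phi(r)}\ln\frac{\sigma+r}{\sigma-r}-\ln(\sigma+r)=L+\OO(1),\qquad\text{whence}\qquad\frac{\sigma-r}{\sigma+r}\sim e^{-\phi(r)L}.
\]
Since $\phi(r)L\sim2s$, we deduce that $(\phi(\sigma)-\phi(r))L=\OO((\sigma-r)L)=\OO(se^{-s})\to0$. Therefore $\sigma^2-\mu\sim4\sigma^2e^{-2s}\sim4s^2e^{-2s}/L^2$, which is \eqref{cross}.
\end{proof}

\subsection{Application to the Burgers-FKPP equation}

\begin{proof}[Proof of Corollary~\ref{cor}]
As noted in \cite[Section~4]{PPS}, $P=\Lambda f$ solves \eqref{orbit} with $\eps=0$ and $c=\Lambda+1/\Lambda$. For $\Lambda>1$, this speed is minimal by Lemma~\ref{lem:comp}. For $\Lambda=1$ we have $c_*=2$ and $q_*=1-e^{-nt}$, so the front is pushmi-pullyu. In both cases, $\rho(u)=(1-u^n)^{\nu/n}$. The substitution $r=u^n$ gives
\[
I=\frac1n\int_0^1\frac{(1-r)^{1/n}-1}r\,dr,\qquad M=\frac1n\int_0^1r^{\frac{1-\nu}n-1}(1-r)^{\nu/n}dr .
\]
The stated values follow from the standard digamma and Beta integrals and from $m=c_*$.

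For $\Lambda<1$, we compare $P=P(\cdot\,;2)$ with the solution $f$ for $\Lambda=1$. By \eqref{comp},
\[
f(U)-P(U)=(n+1-k)\int_U^1u^n\exp\Big(-\int_U^u\frac1P\Big)du>0,
\]
so that $c_*=2$. If the front were pushmi-pullyu, we would have $P=U+\OO(U^{1+\beta/2})$. The right-hand side would then be at least $U/C$ near $0$, while the left-hand side would be $o(U)$. Hence the front is pulled.

Let $n$ be an integer. The function $\Lambda(k)$ of Theorem~\ref{thm:cross} equals $k/(n+1)$ for $k>n+1$, and thus for all $k$ near $n+1$ by analyticity. It suffices to check \eqref{uniform} along sequences with $k\to\bar k>0$. For $\bar k=n+1$, it follows from \eqref{cross}, since the formula for $\alpha$ shows that $\alpha/\gamma^2\to1$ as $\gamma\to0$. For $\bar k<n+1$ it states that $\Delta c\sim\pi^2/L^2$, which holds locally uniformly in $k$ by Remark~\ref{rem:unif}. For $\bar k>n+1$ it states that $\Delta c\sim\alpha\eps^\gamma$. The estimates in Section~\ref{sec:pushed} are locally uniform in $k$, because $q_*=\Lambda(1-e^{-nt})$ and $\rho$ are explicit, while $q(\tau;c)$ and $Q$ are jointly analytic in all parameters.
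\end{proof}

\section{Discussion}\label{sec:disc}

For analytic nonlinearities, the speed of a front with cut-off solves an exact transcendental equation, \eqref{exact} or \eqref{XY}, whose coefficients are analytic. All non-analytic dependence on $\eps$ comes from the explicit passage past the origin. In particular, no closed form of the front is needed to obtain higher-order terms, which was the obstacle for $k<2$ identified in \cite{PPS}. The constants $A$ and $B$ in \eqref{exp1} are determined by the front without cut-off; we do not know closed formulae for them.

The two additional logarithms have simple origins. In the pushmi-pullyu regime, the tail is approximately a multiple of $e^{-\xi}\cos(\theta\xi)$, and the cosine is of order $1/L$ where the cut-off sets in. This shortens the tail by $\ln L$. In the pushed regime, the exponent $1-\lambda_+^{-2}$ must be evaluated at $c(\eps)$ rather than at $c_*$, which produces the term $\eps^{2\gamma}L$ whether or not there is a resonance.

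Our results concern travelling waves only; we have not studied convergence to the front from general initial data. In the pushed regime without analyticity, we have obtained only the leading order, and we expect further terms to depend on the finer behaviour of $f$ and $g$ at $0$. A second question from \cite{Der}, whether $\FF$ also governs the speed of weakly noisy fronts, is beyond the methods used here.

\appendix
\section{Proof of Proposition~\ref{prop:div}}\label{app}

Fix $f\in C^\infty([0,1])$ as in (A1), with $f(u)\le u$ on $[0,1]$ and $f(u)=u$ near $0$. For $g=0$, this is a KPP nonlinearity, so $c_*=2$. The front is pulled, since $A=\int_{\mathbb R}e^\xi(U_*-f(U_*))\,d\xi>0$. Let $\mathcal G$ be the Fr\'echet space of functions in $C^\infty([0,1])$ that vanish to infinite order at $0$. By Remark~\ref{rem:unif}, there is a neighbourhood $\mathcal U$ of $0$ in $\mathcal G$ on which the front is pulled and the coefficients $e_j(g)$ in \eqref{ej} are continuous.

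Suppose that the series for $\Delta c$ converges for every $g\in\mathcal U$. Then the series for $\theta$ in powers of $1/L$ is convergent and invertible. The formal identity $\pi\cot\theta=L+\widehat E(2\cos\theta)$ shows that \eqref{formal} converges, and hence so does $\sum_je_j(g)(c-2)^j$. By Baire's theorem, there are a non-empty open set $\mathcal V\subset\mathcal U$ and $C_1\ge1$ such that
\[
|e_j(g)|\le C_1^{j+1}\qquad\text{for all }j\ge0\text{ and }g\in\mathcal V.
\]

Functions that vanish near $0$ are dense in $\mathcal G$, so we may pick one, $g^\circ$, in $\mathcal V$. For $g^\circ$, we have $R=0$ on $[t_1,\infty)$ for some $t_1\ge t_0$. Let $\phi\ge0$ be smooth and supported in $[0,1]$, with $\int\phi=1$, and set
\[
g^T(e^{-t})=g^\circ(e^{-t})+e^{-NT}\phi(t-T).
\]
A basic neighbourhood in $\mathcal G$ constrains only finitely many derivatives. We can thus fix $N$ so that $g^T\in\mathcal V$ for all large $T$. With $r=1/(2C_1)$, the function
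\[
d_T(c)=\sum_{j\ge0}\big[e_j(g^T)-e_j(g^\circ)\big](c-2)^j
\]
is holomorphic on $|c-2|\le r$ and bounded there by $4C_1$. Let $q$ be the outer solution for $g^T$. By \eqref{dE},
\begin{equation}\label{dT}
d_T(c)=e^{-NT}\int_T^{T+1}\frac{q\,\phi(t-T)}{q^2-cq+1}\,dt
\end{equation}
for $c$ near $2$. Both sides are real-analytic on $[2-r,2]$, so \eqref{dT} holds on that whole interval.

At $c=2$, $q$ is close to $1$ on $[T,T+1]$, and therefore
\begin{equation}\label{lower}
d_T(2)\ge e^{-NT}.
\end{equation}
Now let $c\in[2-r,2-1/T]$. Then $\sin\theta\ge(2T)^{-1/2}$, so that $W\le\pi/\sin\theta-\ln\sin\theta=\OO(\sqrt T)$ at $t=t_1$. By \eqref{dW}, $W\le-T+\OO(\sqrt T)$ at $t=T$. Since $W\ge-\ln(1+q)$ and $q$ is increasing for $t\ge t_1$, we obtain $q\ge e^{T/2}$ on $[T,T+1]$. Thus $|d_T|\le2e^{-(N+1/2)T}$ on $[2-r,2-1/T]$.

Consider the disc $|c-2|<r$, slit along this segment. The harmonic measure $\varpi_T$ of the slit, seen from $c=2$, tends to $1$ as $T\to\infty$. As $\ln|d_T|$ is subharmonic, the two-constants theorem \cite{Ran} gives
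\[
|d_T(2)|\le\big(2e^{-(N+1/2)T}\big)^{\varpi_T}(4C_1)^{1-\varpi_T}=e^{-(N+1/2+o(1))T}.
\]
This contradicts \eqref{lower}, so the series diverges for some $g\in\mathcal U$. \qed

\end{document}
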